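# A short proof of the sharp interface limit for strongly segregated two-component Bose–Einstein condensates

Claude

*Autonomous unpublished manuscript*

**Abstract.** Aftalion and Royo-Letelier proved that the excess energy of a trapped, strongly segregated two-component condensate Γ-converges to a weighted perimeter. We give a short proof from textbook facts on Sobolev and BV functions. It uses no differential equation, no estimate on the shape of the one-component ground state, no slicing and no approximation by smooth sets. It does not assume the Modica–Mortola theorem. The same proof covers all sequences of bounded excess energy, every dimension $n\ge2$ and every locally Lipschitz trap.

## 1. Introduction

### 1.1 The theorem

Let $n\ge 2$, and let $V:\mathbb R^n\to[0,\infty)$ be locally Lipschitz with $V(x)\to\infty$ as $|x|\to\infty$. Fix $\alpha_1,\alpha_2>0$ with $\alpha_1+\alpha_2=1$. Set

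$$
E_\varepsilon(\eta)=\frac12\int_{\mathbb R^n}\Big(|\nabla\eta|^2+\frac{V\eta^2}{\varepsilon^2}+\frac{\eta^4}{2\varepsilon^2}\Big),
\qquad
\mathcal E_\varepsilon(u)=E_\varepsilon(u_1)+E_\varepsilon(u_2)+\frac{g_\varepsilon}2\int_{\mathbb R^n}u_1^2u_2^2 .
$$

The admissible class and the excess energy are

$$
\mathcal H=\Big\{u\in H^1(\mathbb R^n;\mathbb R^2):\ \int V|u|^2<\infty,\quad \int u_j^2=\alpha_j\ \ (j=1,2)\Big\},
$$

$$
G_\varepsilon(u)=\varepsilon\Big(\mathcal E_\varepsilon(u)-\inf_{\|\eta\|_2=1}E_\varepsilon(\eta)\Big).
$$

The infimum is the energy of the one-component ground state $\eta_\varepsilon$.

Write $t^\pm=\max\{\pm t,0\}$. The Thomas–Fermi density is $\rho=(\mu-V)^+$, with $\mu$ chosen so that $\int\rho=1$. It is Lipschitz, and $\Omega=\{\rho>0\}$ is bounded and open. Put

$$
\sigma=\frac1{\sqrt2}\int_0^1(1-t^2)\,dt=\frac{\sqrt2}3,
\qquad
P(f)=\int_\Omega\rho^{3/2}\,d|Df|\quad\text{for } f\in BV_{\rm loc}(\Omega),
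$$

$$
X=\Big\{\chi\in BV_{\rm loc}(\Omega;\{0,1\}):\int_\Omega\rho\chi=\alpha_1\Big\},
\qquad
u^\chi=\sqrt\rho\,(\chi,1-\chi),
$$

where $u^\chi=0$ outside $\Omega$.

**Theorem.** *Assume that $K_\varepsilon:=\varepsilon^2g_\varepsilon\to\infty$ as $\varepsilon\to0$.*

**(a) Compactness and lower bound.** *Let $u_\varepsilon\in\mathcal H$ satisfy $\sup G_\varepsilon(u_\varepsilon)<\infty$ along a sequence $\varepsilon\to0$. Then there are $\chi\in X$ and a subsequence along which*

$$
(|u_{1,\varepsilon}|,|u_{2,\varepsilon}|)\to u^\chi\ \text{ in }L^2(\mathbb R^n),
\qquad
\liminf G_\varepsilon(u_\varepsilon)\ge2\sigma P(\chi).
$$

**(b) Upper bound.** *For every $\chi\in X$ there are $u_\varepsilon\in\mathcal H$, with nonnegative components, such that*

$$
u_\varepsilon\to u^\chi\ \text{ in }L^2(\mathbb R^n),
\qquad
\limsup_{\varepsilon\to0}G_\varepsilon(u_\varepsilon)\le2\sigma P(\chi).
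$$

Applying (a) to a subsequence that realizes the lower limit gives the Γ-liminf inequality in its usual form.

The theorem contains the main result of Aftalion and Royo-Letelier [1, Theorem 1.1]. There $n=2$ and $V=|x|^2$, convergence is in $L^1_{\rm loc}(\Omega)$, and (a) is stated for minimizers. Their phase is $\varphi=\pi(1-\chi)$. Their constraint $\int\rho\cos\varphi=\alpha_1-\alpha_2$ is therefore $\int\rho\chi=\alpha_1$, and their limit energy is $\mathcal F(\varphi)=2\sigma P(\chi)$.

Minimizers are taken positive in [1], so the absolute values in (a) disappear. Some such convention is necessary, since $u_j\mapsto-u_j$ preserves the energy and the constraints.

### 1.2 Previous proofs

To my knowledge, [1] contains the only earlier proof for the joint limit $\varepsilon\to0$, $K_\varepsilon\to\infty$ in a trap. It divides by $\eta_\varepsilon$, following Lassoued and Mironescu [10], and passes to density and spin variables. It needs elliptic estimates for minimizers and fine asymptotics of $\eta_\varepsilon$, including near $\partial\Omega$. The lower bound uses slicing and differentiation of measures. The upper bound approximates the phases by smooth sets and glues one-dimensional profiles with a partition of unity.

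The closest later results are the following.

- Goldman and Royo-Letelier [8] treat fixed $K_\varepsilon=K>1$ in any dimension, assuming quantitative estimates on $\eta_\varepsilon$. They also use density and spin variables and slicing. Their surface tension tends to that of [1] as $K\to\infty$, and they establish $K^{-1/4}$ as the relevant scale.
- Goldman and Merlet [7] observe, for fixed $K$ on a bounded domain without a trap, that the energy controls a Modica–Mortola energy in which the two components are decoupled. This gives compactness directly. They then obtain the sharp limit by slicing. Their Γ-convergence result in a trap is deduced from [8].
- General theorems for space-dependent wells are due to Bouchitté [3] in the scalar case, and to Cristoferi and Gravina [5] and Cristoferi, Deutsch and Pignatelli [4] in the vector case. They concern a fixed potential on a bounded domain, so they do not apply here as stated.

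### 1.3 What is new

The contribution is the proof; the greater generality is a by-product. There are three simplifications.

1. **The ground state is eliminated** (Section 2). Only its energy matters, and only up to $o(1/\varepsilon)$. Completing the square and inserting one explicit test function gives that accuracy.
2. **One algebraic inequality gives both compactness and the sharp lower bound** (Section 3). It is an explicit form of the decoupling idea of [7] that loses nothing as $K_\varepsilon\to\infty$. Slicing is then unnecessary.
3. **The recovery sequence comes from Fubini's theorem** (Section 4). We place a $\tanh$ profile at level $t$ of a smooth function and average the energy over $t$. No regularity of any interface is used.

Several ingredients are classical. Completing the square around $\rho$ is standard for one component; see [1, Section 2]. The use of Young's inequality with a primitive of the square root of the potential, and the correction of a mass by a small ball, are as in Modica [11]. Choosing a good shift by averaging is familiar in other settings, for example [9].

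### 1.4 Tools and conventions

Besides basic integration theory, we use only the following facts.

**(F1)** If $H$ is Lipschitz and piecewise $C^1$ and $a\in H^1_{\rm loc}$, then $H(a)\in H^1_{\rm loc}$ and $\nabla H(a)=H'(a)\nabla a$ a.e. Moreover, $\nabla a=0$ a.e. on each level set of $a$ [6, Section 7.4]. In particular, at almost every point, the value and gradient of a maximum or minimum of two functions are those of one of the two.

**(F2)** If $f\in BV_{\rm loc}$ and $\zeta$ is Lipschitz, then $D(\zeta f)=\zeta Df+f\nabla\zeta\,dx$. If $f\in BV(\mathbb R^n)$ and $\theta$ is a mollifier, then $\nabla(\theta*f)=\theta*Df$ [2, Section 3.1].

**(F3)** If $\|f_m\|_\infty$ and $P(f_m)$ are bounded, then a subsequence converges a.e. and in $L^1(\Omega)$ to some $f\in BV_{\rm loc}(\Omega)$, and $P(f)\le\liminf P(f_m)$ along it.

The compactness in (F3) is the BV compactness theorem [2, Theorem 3.23], since $\rho$ has a positive lower bound on each compact subset of $\Omega$. The inequality follows from lower semicontinuity of total variation on open sets, Fatou's lemma, and the formula $P(f)=\int_0^\infty|Df|(\{\rho^{3/2}>t\})\,dt$.

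Throughout, $\varepsilon$ is small; in particular $\varepsilon<1$ and $K_\varepsilon\ge2$. Constants $C$ do not depend on $\varepsilon$.

## 2. Eliminating the ground state

Define

$$
W_\varepsilon(x,u)=(\rho-|u|^2)^2+2(K_\varepsilon-1)u_1^2u_2^2+2(V-\mu)^+|u|^2,
$$

$$
J_\varepsilon(u)=\int_{\mathbb R^n}\Big(\frac\varepsilon2|\nabla u|^2+\frac1{4\varepsilon}W_\varepsilon(x,u)\Big)\ \ge 0 .
$$

Since $V=\mu-\rho+(V-\mu)^+$, expanding the square gives

$$
\varepsilon\mathcal E_\varepsilon(u)=J_\varepsilon(u)+\frac1\varepsilon\Big(\frac\mu2-\frac14\int\rho^2\Big)
\qquad\text{whenever }\int|u|^2=1 .
$$

This applies to $u\in\mathcal H$, and also to $u=(\eta,0)$ with $\|\eta\|_2=1$. Hence, on $\mathcal H$,

$$
G_\varepsilon=J_\varepsilon-d_\varepsilon,
\qquad
d_\varepsilon:=\inf_{\|\eta\|_2=1}J_\varepsilon(\eta,0)\ge0. \tag{1}
$$

We build test functions from $\xi_\varepsilon=\rho/\sqrt{\rho+\varepsilon}$, a Lipschitz substitute for $\sqrt\rho$ that vanishes outside $\Omega$. Direct computation and dominated convergence give

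$$
0\le\rho-\xi_\varepsilon^2\le\varepsilon,
\qquad
\varepsilon\int|\nabla\xi_\varepsilon|^2\le\int_\Omega\frac{\varepsilon}{\rho+\varepsilon}|\nabla\rho|^2\to0. \tag{2}
$$

Let $\mathcal L$ be the set of Lipschitz functions $w:\mathbb R^n\to[-1,1]$. For $w\in\mathcal L$ put

$$
M_\varepsilon(w)=\int_\Omega\Big(\frac\varepsilon2\rho|\nabla w|^2+\frac{\rho^2}{4\varepsilon}(1-w^2)^2+\varepsilon^{-2/3}(1-w^2)\Big).
$$

The last term serves only to control the cost of normalizing the mass.

**Lemma 1.** *Let $w_\varepsilon\in\mathcal L$ with $M_\varepsilon(w_\varepsilon)\le C$. Then $\|\xi_\varepsilon w_\varepsilon\|_2\to1$, and $z_\varepsilon=\xi_\varepsilon w_\varepsilon/\|\xi_\varepsilon w_\varepsilon\|_2$ satisfies*

$$
J_\varepsilon(z_\varepsilon^+,z_\varepsilon^-)\le M_\varepsilon(w_\varepsilon)+o(1).
$$

*Proof.* We drop the index $\varepsilon$ from $w,\xi,z$. By (2) and the last term of $M_\varepsilon$,

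$$
1-\|\xi w\|_2^2=\int_\Omega\big(\rho(1-w^2)+(\rho-\xi^2)w^2\big)=O(\varepsilon^{2/3}).
$$

Therefore $z^2=\rho w^2+O(\varepsilon^{2/3})$ uniformly on $\Omega$, while $z=0$ outside $\Omega$. Also $|\nabla(\xi w)|\le\sqrt\rho\,|\nabla w|+|\nabla\xi|$. The triangle inequality, (2) and the bound on $M_\varepsilon(w)$ give

$$
\varepsilon^{1/2}\|\nabla z\|_2\le\varepsilon^{1/2}\|\sqrt\rho\,\nabla w\|_2+o(1),
$$

$$
\varepsilon^{-1/2}\|\rho-z^2\|_2\le\varepsilon^{-1/2}\|\rho(1-w^2)\|_2+O(\varepsilon^{1/6}).
$$

Both right-hand sides are bounded, so the errors remain $o(1)$ after squaring. Finally, $z^+z^-=0$ and $(V-\mu)^+z^2=0$, so

$$
J_\varepsilon(z^+,z^-)=\frac\varepsilon2\|\nabla z\|_2^2+\frac1{4\varepsilon}\|\rho-z^2\|_2^2\le M_\varepsilon(w)+o(1).\qquad\square
$$

Take $w_\varepsilon\equiv1$. Then $M_\varepsilon(w_\varepsilon)=0$ and $z_\varepsilon^-=0$, so Lemma 1 gives $d_\varepsilon\to0$. By (1), **it suffices to prove the theorem with $J_\varepsilon$ in place of $G_\varepsilon$.**

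## 3. Compactness and the lower bound

Let $\delta_\varepsilon=K_\varepsilon^{-1/4}$. Define $h_\varepsilon(t)=1-t^2$ for $\delta_\varepsilon<t<1$, and $h_\varepsilon(t)=0$ otherwise.

**Lemma 2.** *For all $a,b\ge0$,*

$$
h_\varepsilon(a)^2+h_\varepsilon(b)^2\le(1-a^2-b^2)^2+2(K_\varepsilon-1)a^2b^2 .
$$

*Proof.* The right-hand side is nonnegative and equals each of

$$
(1-a^2)^2+(1-b^2)^2+(2K_\varepsilon a^2b^2-1),
\qquad
(1-a^2)^2+b^4+2b^2(K_\varepsilon a^2-1).
$$

By symmetry assume $a\ge b$. If $b>\delta_\varepsilon$, then $K_\varepsilon a^2b^2>1$, and the first expression gives the claim. If $a>\delta_\varepsilon\ge b$, then $h_\varepsilon(b)=0$ and $K_\varepsilon a^2>1$, and the second gives it. If $a\le\delta_\varepsilon$, the left-hand side is zero. $\square$

**Proof of (a).** Replacing $u_{j,\varepsilon}$ by $|u_{j,\varepsilon}|$ changes neither the energy nor the masses, so assume $u_{j,\varepsilon}\ge0$. On $\Omega$ define the $H^1_{\rm loc}$ functions

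$$
a_{j,\varepsilon}=\frac{u_{j,\varepsilon}}{\sqrt\rho},
\qquad
f_{j,\varepsilon}=\int_0^{a_{j,\varepsilon}}h_\varepsilon(t)\,dt\ \in[0,\tfrac23].
$$

We drop the index $\varepsilon$ from $u_j,a_j,f_j$.

*Step 1: the two wells.* Since $\int W_\varepsilon(x,u)\le C\varepsilon$, along a subsequence we have $|u|^2\to\rho$ and $u_1u_2\to0$ a.e. in $\mathbb R^n$. Thus $u\to0$ a.e. outside $\Omega$. For a.e. $x\in\Omega$,

$$
(a_1(x),a_2(x))\ \text{ is bounded and can accumulate only at }(1,0)\text{ and }(0,1). \tag{3}
$$

*Step 2: the BV bound.* The chain rule gives

$$
\rho^{3/2}\nabla f_j=\rho\,h_\varepsilon(a_j)\nabla u_j-\tfrac12\sqrt\rho\;a_jh_\varepsilon(a_j)\nabla\rho .
$$

The last term has modulus at most $Ca_j(1-a_j^2)^+$. This is bounded and tends to zero a.e. by (3), so its integral over $\Omega$ tends to zero. For the first term, Young's inequality gives

$$
\rho\,h_\varepsilon(a_j)|\nabla u_j|\le\sqrt2\Big(\frac\varepsilon2|\nabla u_j|^2+\frac{\rho^2}{4\varepsilon}h_\varepsilon(a_j)^2\Big).
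$$

By Lemma 2, $\rho^2\big(h_\varepsilon(a_1)^2+h_\varepsilon(a_2)^2\big)\le W_\varepsilon(x,u)$ on $\Omega$. Summing over $j$ and integrating, we obtain

$$
P(f_1)+P(f_2)\le\sqrt2\,J_\varepsilon(u)+o(1). \tag{4}
$$

*Step 3: the limit.* By (4) and (F3), along a further subsequence $f_1$ and $f_2$ converge a.e. and in $L^1(\Omega)$ to functions in $BV_{\rm loc}(\Omega)$.

Since $\delta_\varepsilon\to0$, we have $f_1(x)\to\frac23$ along any subsequence with $a_1(x)\to1$, and $f_1(x)\to0$ along any subsequence with $a_1(x)\to0$. So for a.e. $x$ only one of the accumulation points in (3) occurs. Hence there is $\chi\in BV_{\rm loc}(\Omega;\{0,1\})$ such that

$$
(a_1,a_2)\to(\chi,1-\chi),
\qquad
(f_1,f_2)\to\tfrac23(\chi,1-\chi)
\qquad\text{a.e. in }\Omega .
$$

Now (4) and (F3) give $\frac43P(\chi)\le\sqrt2\liminf J_\varepsilon(u)$, that is,

$$
2\sigma P(\chi)\le\liminf J_\varepsilon(u).
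$$

Finally, $u\to u^\chi$ a.e. in $\mathbb R^n$ and $\|u\|_2=1=\|u^\chi\|_2$. Fatou's lemma applied to $2|u|^2+2|u^\chi|^2-|u-u^\chi|^2\ge0$ shows that $u\to u^\chi$ in $L^2(\mathbb R^n)$. In particular $\int\rho\chi=\alpha_1$, so $\chi\in X$. $\square$

## 4. The upper bound

Fix $\chi\in X$. If $P(\chi)=\infty$, only convergence is required. In that case, approximate each component of $u^\chi$ in $L^2$ by nonnegative functions in $C_c^\infty(\mathbb R^n)$ and normalize their masses.

From now on assume $P(\chi)<\infty$. Put $\bar w=2\chi-1$, and let $\|\cdot\|_1$ denote the norm of $L^1(\Omega)$. We first ignore the masses.

**Lemma 3.** *There are $w_\varepsilon\in\mathcal L$ with $\|w_\varepsilon-\bar w\|_1\to0$ and $\limsup M_\varepsilon(w_\varepsilon)\le2\sigma P(\chi)$.*

*Proof.* *Step 1: smoothing.* We claim that there are $f_m\in C_c^\infty(\mathbb R^n;[0,1])$ with

$$
\|f_m-\chi\|_1\to0,\qquad\limsup P(f_m)\le P(\chi). \tag{5}
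$$

The cutoff $\zeta_m=\min\{1,(m\rho-1)^+\}$ has compact support in $\Omega$ and increases to $1$ on $\Omega$. Its gradient is at most $Cm$ and vanishes where $\rho>2/m$. By (F2),

$$
P(\zeta_m\chi)\le P(\chi)+Cm^{-1/2}.
$$

Extend $\zeta_m\chi$ by zero, and let $\theta_r$ be a standard even mollifier. By (F2) and uniform continuity of $\rho^{3/2}$,

$$
P\big(\theta_r*(\zeta_m\chi)\big)\le\int(\theta_r*\rho^{3/2})\,d|D(\zeta_m\chi)|\to P(\zeta_m\chi)\qquad(r\to0).
$$

So $f_m=\theta_{r_m}*(\zeta_m\chi)$ satisfies (5) if $r_m$ is small enough.

*Step 2: averaging over levels.* Fix $f\in C_c^\infty(\mathbb R^n;[0,1])$ and $\tau>0$. The function

$$
\kappa=\frac{\sqrt{(\rho+\tau)/2}}{|\nabla f|+\tau}
$$

is Lipschitz and lies between two positive constants. For $0<t<1$ define $w_{\varepsilon,t}\in\mathcal L$ by

$$
w_{\varepsilon,t}=\tanh s,\qquad s=\frac{\kappa\,(f-t)}\varepsilon .
$$

Then

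$$
1-w_{\varepsilon,t}^2=\operatorname{sech}^2s,
\qquad
\varepsilon\nabla w_{\varepsilon,t}=\Big(\kappa\nabla f+\varepsilon s\frac{\nabla\kappa}\kappa\Big)\operatorname{sech}^2s .
$$

Integrate $M_\varepsilon(w_{\varepsilon,t})$ over $t$ and exchange the integrals. For fixed $x$, change variables from $t$ to $s$, so that $|dt|=\varepsilon\,|ds|/\kappa$, and enlarge the range of $s$ to $\mathbb R$. Since $\int_{\mathbb R}\operatorname{sech}^4s\,ds=\frac43$,

$$
\begin{aligned}
\int_0^1M_\varepsilon(w_{\varepsilon,t})\,dt
&\le\int_\Omega\int_{\mathbb R}\bigg[\Big(\frac\rho2\Big|\kappa\nabla f+\varepsilon s\frac{\nabla\kappa}\kappa\Big|^2+\frac{\rho^2}4\Big)\operatorname{sech}^4s+\varepsilon^{1/3}\operatorname{sech}^2s\bigg]\frac{ds\,dx}\kappa\\
&=\frac43\int_\Omega\Big(\frac{\rho\kappa}2|\nabla f|^2+\frac{\rho^2}{4\kappa}\Big)+O(\varepsilon^{1/3}).
\end{aligned}
$$

The implied constant depends on $f$ and $\tau$. By the choice of $\kappa$, each of the two terms in the last integrand is at most $\frac1{2\sqrt2}(\rho+\tau)^{3/2}(|\nabla f|+\tau)$. Hence

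$$
\limsup_{\varepsilon\to0}\int_0^1M_\varepsilon(w_{\varepsilon,t})\,dt\le2\sigma\int_\Omega(\rho+\tau)^{3/2}(|\nabla f|+\tau). \tag{6}
$$

Moreover, $w_{\varepsilon,t}\to\operatorname{sgn}(f-t)$ pointwise and boundedly. As $0\le f\le1$ and $\chi\in\{0,1\}$, this gives

$$
\lim_{\varepsilon\to0}\int_0^1\|w_{\varepsilon,t}-\bar w\|_1\,dt
=\int_\Omega\int_0^1|\operatorname{sgn}(f-t)-\bar w|\,dt\,dx
=2\|f-\chi\|_1. \tag{7}
$$

*Step 3: selection.* For $N\in\mathbb N$ let

$$
I_\varepsilon(N)=\inf_{w\in\mathcal L}\big(M_\varepsilon(w)+N\|w-\bar w\|_1\big).
$$

An infimum is at most an average, so (6) and (7) give

$$
\limsup_{\varepsilon\to0}I_\varepsilon(N)\le2\sigma\int_\Omega(\rho+\tau)^{3/2}(|\nabla f|+\tau)+2N\|f-\chi\|_1 .
$$

Let $\tau\to0$. Then take $f=f_m$ and let $m\to\infty$. By (5), $\limsup_{\varepsilon\to0}I_\varepsilon(N)\le2\sigma P(\chi)$ for every $N$. Therefore, if $N_\varepsilon\to\infty$ slowly enough, there are $w_\varepsilon\in\mathcal L$ with

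$$
M_\varepsilon(w_\varepsilon)+N_\varepsilon\|w_\varepsilon-\bar w\|_1\le2\sigma P(\chi)+1/N_\varepsilon .
$$

Both assertions follow. $\square$

**Proof of (b).** The normalization in Lemma 1 fixes the total mass, so we only need to correct the ratio of the two masses. That ratio is $\alpha_1:\alpha_2$ exactly when

$$
Q_\varepsilon(w):=\int_\Omega\xi_\varepsilon^2\big(\alpha_2(w^+)^2-\alpha_1(w^-)^2\big)=0 .
$$

Take $w_\varepsilon$ from Lemma 3. Then $Q_\varepsilon(w_\varepsilon)\to\alpha_2\alpha_1-\alpha_1\alpha_2=0$. We make $Q_\varepsilon$ vanish exactly by inserting a small ball of one phase.

For $y\in\Omega$ and $r\ge0$ let

$$
\beta_{y,r}(x)=\min\Big\{1,\ \frac{(r-|x-y|)^+}\varepsilon-1\Big\}.
$$

This function equals $-1$ where $|x-y|\ge r$, and $1$ where $|x-y|\le r-2\varepsilon$. The remaining region has volume at most $C\varepsilon r^{n-1}$, also when $r<2\varepsilon$. The integrand of $M_\varepsilon$ is at most $C/\varepsilon$ there, so $M_\varepsilon(\pm\beta_{y,r})\le Cr^{n-1}$.

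Both phases have positive measure. Choose density points $p\in\Omega$ of $\{\chi=0\}$ and $q\in\Omega$ of $\{\chi=1\}$, and define

$$
w_\varepsilon^r=
\begin{cases}
\max\{w_\varepsilon,\ \beta_{p,r}\},& r\ge0,\\
\min\{w_\varepsilon,\ -\beta_{q,|r|}\},& r\le0 .
\end{cases}
$$

Both formulas give $w_\varepsilon$ at $r=0$, and $r\mapsto Q_\varepsilon(w_\varepsilon^r)$ is continuous. By (F1), and because only a ball of radius $|r|$ is modified,

$$
M_\varepsilon(w_\varepsilon^r)\le M_\varepsilon(w_\varepsilon)+C|r|^{n-1},
\qquad
\|w_\varepsilon^r-w_\varepsilon\|_1\le C|r|^n. \tag{8}
$$

Fix $r>0$. As $\varepsilon\to0$, $w_\varepsilon^r$ converges in $L^1(\Omega)$ to the function equal to $1$ on $B_r(p)$ and to $\bar w$ elsewhere. Likewise, $w_\varepsilon^{-r}$ converges to $-1$ on $B_r(q)$ and to $\bar w$ elsewhere. Since $\alpha_1+\alpha_2=1$,

$$
Q_\varepsilon(w_\varepsilon^{r})\to\int_{\Omega\cap B_r(p)}\rho\,(1-\chi)>0,
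\qquad
Q_\varepsilon(w_\varepsilon^{-r})\to-\int_{\Omega\cap B_r(q)}\rho\chi<0 .
$$

By the intermediate value theorem, $t\mapsto Q_\varepsilon(w_\varepsilon^t)$ has a zero in $(-r,r)$ for all small $\varepsilon$. Let $r_\varepsilon$ be a zero of least modulus. Since $r>0$ was arbitrary, $r_\varepsilon\to0$.

By (8) and $n\ge2$, the functions $w_\varepsilon^{r_\varepsilon}$ still satisfy both conclusions of Lemma 3. Apply Lemma 1 to them, and set $u_\varepsilon=(z_\varepsilon^+,z_\varepsilon^-)$. This pair is Lipschitz and compactly supported. Its masses have sum $1$ and ratio $\alpha_1:\alpha_2$, so $u_\varepsilon\in\mathcal H$.

By (2) and Lemma 1, $z_\varepsilon\to\sqrt\rho\,\bar w$ in $L^2$, and hence $u_\varepsilon\to u^\chi$ in $L^2(\mathbb R^n)$. Finally,

$$
\limsup_{\varepsilon\to0}J_\varepsilon(u_\varepsilon)\le\limsup_{\varepsilon\to0}M_\varepsilon(w_\varepsilon^{r_\varepsilon})\le2\sigma P(\chi).
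$$

This proves (b) and completes the proof of the theorem. $\square$
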